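\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathrm{E}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newenvironment{proof}{\par\noindent{\bf Proof:}}{\hfill$\square$\par\medskip}

\begin{document}

\title{The Minimum Eigenvalue of Non-central Wishart Matrices with Arbitrary Mean and Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dharmawansa \cite{Dh} expressed the cumulative distribution function (c.d.f.) of the minimum eigenvalue of an $n\times n$ complex Wishart matrix with $m$ degrees of freedom, identity covariance and a rank-$1$ mean as a determinant of size $m-n+1$. We remove the restrictions on the mean and on the covariance. For a mean $M$ of any rank $r$ and any covariance $\Sigma$, the c.d.f.\ is given by an integral over the unitary group $U(r)$ of a determinant of size $m-n$. For $\Sigma=I$ it is given by one determinant of size $m-n+r$. We then find the microscopic limit, for real as well as complex matrices, under the single assumption that an explicit effective dimension $N$ tends to infinity. The smallest eigenvalues behave like those of a central Wishart matrix with covariance $\Sigma+M^\dagger M/t$, where $t$ solves a scalar equation. No regularity of $M$ or $\Sigma$ is required. Finally, in the complex case with $\Sigma=I$, we prove that the scaled minimum eigenvalue is within Kolmogorov distance $C/N^2$ of the Bessel law, where $C$ depends only on $m-n$. The exponent $2$ cannot be increased in general.
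\end{abstract}

\section{Introduction}
The minimum eigenvalue of a non-central Wishart matrix is the squared distance from a noisy matrix to the set of rank-deficient matrices. It controls the conditioning of randomly perturbed linear systems \cite{SST} and the performance of linear receivers on Rician channels \cite{DM}. Its finite dimensional law is a classical topic of multivariate analysis \cite{James,Muirhead}, and its behavior for large, nearly square matrices is the hard edge problem of random matrix theory \cite{PJF}.

Let $W=X^\dagger X$, where $X$ is an $m\times n$ Gaussian matrix with mean $M$ and independent rows of covariance $\Sigma$. Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $W$, and put $\alpha=m-n\geq0$. The case $M=0$ is well understood. For complex matrices the c.d.f.\ of $\lambda_1$ is given by a determinant of size $\alpha$ \cite{FH,WG}, and the Bessel limit with its first correction is known for well-conditioned $\Sigma$ \cite{HHN}. The extreme lower tail for real square matrices with arbitrary $\Sigma$ is found in \cite{Hag}. A non-zero mean is harder, particularly when $M^\dagger M$ and $\Sigma$ do not commute, since the joint eigenvalue density then involves invariant polynomials of two matrices \cite{DM}.

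We consider three problems for a general mean.
\begin{enumerate}
\item An exact expression for the c.d.f.\ of $\lambda_1$, in the complex case, in which neither the size of a determinant nor the dimension of an integral depends on $n$.
\item The microscopic limit (i.e., $n\to\infty$ with $\alpha$ fixed) of the smallest eigenvalues, for general $M$ and $\Sigma$, in the real and complex cases.
\item A bound on the error of this limit which is uniform over all means, in the complex case with $\Sigma=I$.
\end{enumerate}

The first problem was solved by Dharmawansa \cite{Dh} for $\Sigma=I$ and a rank-$1$ mean. For general $\Sigma$ and a rank-$1$ mean, Dharmawansa and McKay \cite{DM} treated $m=n$ and some cases with $n\le3$, and observed that general dimensions appeared intractable. Theorem \ref{exact} covers all $m\ge n$, all $\Sigma$ and all $M$. It uses a compact form of Herz's inversion formula \cite{Herz} to write the non-central density as a complex mixture of central ones. For a rank-$1$ mean the answer is a sum of $\alpha+1$ confluent hypergeometric functions (Corollary \ref{rankone}). For $\Sigma=I$ and rank $r$ it is a determinant of size $\alpha+r$ (Theorem \ref{white}), which is the formula of \cite{Dh} when $r=1$.

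The limit theorems known to us for the second problem take $\Sigma=I$ and assume some structure or regularity of the mean. They concern means with independent entries \cite{BP,EGP}, scalar means and their finite rank perturbations \cite{KMW,FL}, and square means whose singular values satisfy local density bounds \cite{CL}. Tail bounds for shifted Ginibre matrices are proved in \cite{CES,SS}. For an arbitrary real square mean and $\Sigma=I$, Hu, Song and Wu \cite{HSW} recently determined $\E\sqrt{\lambda_1}$ up to universal constants, using an equation of the same type as (\ref{tdef}) below. Theorem \ref{limit} gives the asymptotic distribution. Its only hypothesis is that the number $N$ in (\ref{Ndef}) diverges. The mean then acts exactly as the additional covariance $M^\dagger M/t$. The proof follows Tao and Vu \cite{TV} in recovering the smallest eigenvalues from a random compression of the inverse. Its main new step is an exact expression for the law of this compression. Related measures, weighted by moments of determinants, occur in the work of Maltsev and Osman \cite{MO} on non-Hermitian matrices.

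As to the third problem, for $M=0$ and $\Sigma=I$ the scale $n+\alpha/2$ is known to give an error of order $n^{-2}$ \cite{EGP,PS,FT}. Theorem \ref{rate} finds the corresponding scale for an arbitrary mean and bounds the Kolmogorov distance by $C_\alpha N^{-2}$ at every finite $n$. We do not obtain a rate for real or correlated matrices, and we do not classify the limits that occur when $N$ stays bounded.

Section 2 collects the known formulas that we need. Sections 3, 4 and 5 treat the three problems in turn, and Section 4 also gives the limit law of the Demmel condition number. A local limit theorem is proved in the Appendix.

\section{Densities and Determinant Moments of Non-central Wishart Matrices}
We put $\beta=1$ for real and $\beta=2$ for complex matrices. A standard Gaussian matrix $G$ has density proportional to $\exp(-\frac\beta2\|G\|_F^2)$. The operator, Frobenius and trace norms are written $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$. Also $\Delta_n(\lambda)=\prod_{i<j}(\lambda_j-\lambda_i)$, and $\Rightarrow$ denotes convergence in law.

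\begin{defn}
Let $\Sigma>0$, let $G$ be an $m\times n$ standard Gaussian matrix, and let $X=M+G\Sigma^{1/2}$. Then $W=X^\dagger X$ is Wishart with $m$ degrees of freedom, mean $M$ and covariance $\Sigma$. Its non-centrality matrix is $\Omega=\Sigma^{-1/2}M^\dagger M\Sigma^{-1/2}$, with eigenvalues $\omega_1,\dots,\omega_n$.
\end{defn}

For $\beta=2$ the density of $W$ is \cite{James}
\begin{equation}\label{den}
\frac{(\det W)^\alpha e^{-\tr\Sigma^{-1}W}}{\widetilde\Gamma_n(m)(\det\Sigma)^m}\,e^{-\tr\Omega}\,
{}_0\widetilde F_1\big(m;M^\dagger M\Sigma^{-1}W\Sigma^{-1}\big),\qquad
{}_0\widetilde F_1(m;Y)=\sum_\kappa\frac{d_\kappa s_\kappa(Y)}{[m]_\kappa}.
\end{equation}
Here $\widetilde\Gamma_n$ is the complex multivariate gamma function, $s_\kappa$ is the Schur function, $[a]_\kappa=\prod_j(a-j+1)_{\kappa_j}$ and $d_\kappa=\det[1/(\kappa_i-i+j)!]$, with $1/j!=0$ for $j<0$. We recall that $e^{\tr Y}=\sum_\kappa d_\kappa s_\kappa(Y)$, that $s_\kappa(I_r)=d_\kappa[r]_\kappa$, and that $d_\kappa$ is unchanged by conjugating the partition $\kappa$.

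If moreover $\Sigma=I$ and the $\omega_j$ are distinct, the ordered eigenvalues have the density \cite{James,DF}
\begin{equation}\label{biorth}
\frac{\Delta_n(\lambda)}{\Delta_n(\omega)}\det[\rho_j(\lambda_i)],\qquad
\rho_j(\lambda)=\lambda^\alpha e^{-\lambda-\omega_j}g(\omega_j\lambda),\qquad
g(z)=\sum_{k\ge0}\frac{z^k}{k!\,(k+\alpha)!}.
\end{equation}

\begin{defn}
For a square matrix $A$, let $e_k(A)$ be the $k$th elementary symmetric function of its eigenvalues. Put
\begin{equation}\label{Edef}
c_l(A)=\sum_{k\ge0}\frac{e_k(A)}{(k+l)!},\qquad
\mathcal E_\alpha(A)=e^{-\tr A}\det[c_{i-j}(A)]_{i,j=1,\dots,\alpha},
\end{equation}
an empty determinant being $1$.
\end{defn}

The next two lemmas restate known results. The first gives the gap probability of a complex central Wishart matrix with covariance $A^{-1}$.

\begin{lem}\label{central}
If $A$ is a complex $n\times n$ matrix with $A+A^\dagger>0$, and $x\ge0$, then
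\[
\frac{(\det A)^m}{\widetilde\Gamma_n(m)}\int_{W>xI}(\det W)^\alpha e^{-\tr AW}\dd W=\mathcal E_\alpha(xA).
\]
\end{lem}
\begin{proof}
For Hermitian $A$ the left side equals $e^{-x\tr A}\sum_{\kappa_1\le\alpha}d_\kappa s_\kappa(xA)$ \cite{RVA}. Write $s_\kappa=\det[e_{\kappa'_i-i+j}]$ and $d_\kappa=\det[1/(\kappa'_i-i+j)!]$, where $\kappa'$ is the conjugate partition and both determinants have size $\alpha$. The Cauchy--Binet formula then gives (\ref{Edef}), as in Gessel's identity \cite{Gessel}. Both sides are holomorphic on $\{A+A^\dagger>0\}$, so the equality extends to this set.
\end{proof}

\begin{lem}\label{dual}
Let $\beta\in\{1,2\}$, let $\Sigma=I$, and let $q$ be a positive integer. With a constant $c>0$ independent of $\Omega$,
\[
D(\Omega):=\E(\det W)^q=c\int_{(0,\infty)^q}|\Delta_q(u)|^{4/\beta}\prod_{j=1}^qu_j^\alpha e^{-u_j}\det(u_jI+\Omega)\dd u .
\]
\end{lem}
\begin{proof}
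Both sides are constant multiples of the matrix argument function ${}_1F_1^{(2/\beta)}(-q;\beta m/2;-\beta\Omega/2)$. For the left side see \cite[Theorem 10.3.7]{Muirhead} and its complex analogue \cite{James}. For the right side this is the Laguerre limit of Kaneko's integral \cite{Kaneko}; see \cite[Chapter 13]{PJF}.
\end{proof}

\section{Exact Distribution of the Minimum Eigenvalue}
In this section $\beta=2$. The first theorem makes no assumption on the mean or the covariance.

\begin{thm}\label{exact}
Write $M^\dagger M=BB^\dagger$ with $B$ of size $n\times r$, $1\le r\le n$. Put $\Theta=B^\dagger\Sigma^{-1}B$ and fix $\varrho>\|\Theta\|$. Then, for $x\geq0$,
\begin{equation}\label{main}
\Pr(\lambda_1>x)=\prod_{j=1}^r\frac{(m-j)!}{(r-j)!}\int_{U(r)}\frac{e^{\tr(Z-\Theta)}(\det Z)^r}{\det(Z-\Theta)^m}\,
\mathcal E_\alpha\Big(x\big(\Sigma+B(Z-\Theta)^{-1}B^\dagger\big)^{-1}\Big)\dd U,
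\end{equation}
where $Z=\varrho U$ and $\mathrm dU$ is the Haar probability measure.
\end{thm}
\begin{proof}
Denote the product in front of the integral by $C_{m,r}$. We claim that every $r\times r$ matrix $Y$ satisfies
\begin{equation}\label{herz}
{}_0\widetilde F_1(m;Y)=C_{m,r}\int_{U(r)}e^{\tr Z+\tr Z^{-1}Y}(\det Z)^{r-m}\dd U .
\end{equation}
Expand both exponentials in Schur functions. By the orthogonality of characters, $s_\kappa(Z^{-1}Y)$ pairs only with $s_{\nu}(Z)$, where $\nu_j=\kappa_j+m-r$ for $j\le r$. This pair contributes
\[
\frac{d_\kappa d_\nu s_\kappa(Y)}{s_\kappa(I_r)}=\frac{d_\kappa s_\kappa(Y)}{[r]_\nu},
\]
because $s_\kappa(I_r)=s_\nu(I_r)$. Since $[r]_\nu=C_{m,r}[m]_\kappa$, the claim follows.

The argument of ${}_0\widetilde F_1$ in (\ref{den}) has the same non-zero eigenvalues as $Y=B^\dagger\Sigma^{-1}W\Sigma^{-1}B$. After inserting (\ref{herz}), the density depends on $W$ through $(\det W)^\alpha e^{-\tr A_ZW}$, where
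\[
A_Z=\Sigma^{-1}-\Sigma^{-1}BZ^{-1}B^\dagger\Sigma^{-1}=\big(\Sigma+B(Z-\Theta)^{-1}B^\dagger\big)^{-1}.
\]
We have $\|\Sigma^{1/2}A_Z\Sigma^{1/2}-I\|\le\|\Theta\|/\varrho<1$, so $A_Z+A_Z^\dagger$ is positive definite, uniformly in $U$. We may therefore integrate over $W>xI$ first and use Lemma \ref{central}. The identities $\det(\Sigma A_Z)=\det(Z-\Theta)/\det Z$ and $\tr\Omega=\tr\Theta$ give (\ref{main}).
\end{proof}

For $r=1$ the integral can be evaluated in terms of
\[
\Phi_3(a,c;x,y)=\sum_{i,j\ge0}\frac{(a)_i\,x^iy^j}{(c)_{i+j}\,i!\,j!}.
\]

\begin{cor}\label{rankone}
Let $M^\dagger M=bb^\dagger$ with $b\ne0$. Put $f=\Sigma^{-1}b$ and $\mu=b^\dagger\Sigma^{-1}b$, and define polynomials $q_l(x)$ by
\[
\det\Big[c_{i-j}\Big(x\Sigma^{-1}-\frac{x(1-\theta)}{\mu}ff^\dagger\Big)\Big]_{i,j=1,\dots,\alpha}=\sum_{l=0}^\alpha q_l(x)\theta^l .
\]
Then, for all $m\ge n$,
\[
\Pr(\lambda_1>x)=e^{-\mu-x\tr\Sigma^{-1}}\sum_{l=0}^\alpha q_l(x)\,\Phi_3\big(m-l,m;\mu,xf^\dagger f\big).
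\]
\end{cor}
\begin{proof}
Each $e_k$ is affine along a rank-$1$ direction, so the determinant has degree at most $\alpha$ in $\theta$. In (\ref{main}) we have $A_z=\Sigma^{-1}-ff^\dagger/z$, which corresponds to $\theta=1-\mu/z$. It remains to note that, by expansion in powers of $1/z$,
\[
\frac{(m-1)!}{2\pi\I}\oint_{|z|=\varrho}e^{z+y/z}z^{-m}(1-\mu/z)^{l-m}\dd z=\Phi_3(m-l,m;\mu,y).
\]
\end{proof}

For $m=n$ and for $(m,n)=(3,2)$ this reproduces the expressions of \cite{DM}. When $\Sigma=I$, no integral is needed at any rank. Below, $L_k^{(j)}$ is the Laguerre polynomial, taken to be $0$ for $k<0$.

\begin{thm}\label{white}
Let $\Sigma=I$, let $M$ have rank $r$, and let the non-zero eigenvalues $\mu_1,\dots,\mu_r$ of $M^\dagger M$ be distinct. Put $d=n-r$ and
\[
\psi_k(\mu,x)=\frac{e^{-\mu}}{(k+\alpha)!}\,\Phi_3(k+1,k+\alpha+1;\mu,x\mu).
\]
Then
\begin{equation}\label{det}
\Pr(\lambda_1>x)=\frac{e^{-nx}\prod_{l=1}^r(m-l)!}{\Delta_r(\mu)}
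\det\Big[(-1)^{i+j}L^{(j)}_{d+i-j}(-x)\quad\ \mu_l^{\,i}\,\psi_{d+i}(\mu_l,x)\Big].
\end{equation}
The rows are indexed by $i=0,\dots,\alpha+r-1$, the first $\alpha$ columns by $j=0,\dots,\alpha-1$, and the last $r$ columns by $l=1,\dots,r$. Repeated $\mu_l$ are covered by continuity.
\end{thm}
\begin{proof}
Suppose first that $\omega_1,\dots,\omega_n$ are distinct. By (\ref{biorth}) and Andr\'eief's identity,
\[
\Delta_n(\omega)\Pr(\lambda_1>x)=\det\Big[\int_x^\infty\lambda^k\rho_l(\lambda)\dd\lambda\Big]_{0\le k<n,\ 1\le l\le n}.
\]
For $p_k(\lambda)=\lambda^k$, block triangularity shows that this equals the $m\times m$ determinant
\[
\det\Big[\frac{p_k^{(j)}(0)}{j!}\qquad e^{-\omega_l}\int_x^\infty p_k(\lambda)e^{-\lambda}g(\omega_l\lambda)\dd\lambda\Big]_{0\le k<m;\ 0\le j<\alpha,\ 1\le l\le n}.
\]
By row operations, any monic polynomials $p_k$ of degree $k$ give the same value. Choose $p_k(\lambda)=(-1)^kk!\,L_k^{(0)}(\lambda-x)$. Then $p_k^{(j)}(0)=(-1)^{k+j}k!\,L_{k-j}^{(j)}(-x)$. Rodrigues' formula and $k$ integrations by parts turn the entry in the second block into
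\begin{equation}\label{psiint}
e^{-x-\omega_l}\omega_l^k\int_0^\infty y^ke^{-y}g^{(k)}\big(\omega_l(x+y)\big)\dd y=e^{-x}k!\,\omega_l^k\,\psi_k(\omega_l,x),
\end{equation}
where the last step is termwise integration. Hence
\[
\Pr(\lambda_1>x)=\frac{e^{-nx}\prod_{k=\alpha}^{m-1}k!}{\Delta_n(\omega)}\det\Big[(-1)^{k+j}L_{k-j}^{(j)}(-x)\quad\ \omega_l^k\psi_k(\omega_l,x)\Big].
\]

Now let $\omega_1,\dots,\omega_d\to0$, with $\omega_{d+l}=\mu_l$. After division by $\Delta_d(\omega_1,\dots,\omega_d)$, the corresponding columns become the Taylor coefficients of $\omega^k\psi_k(\omega,x)$ of orders $0,\dots,d-1$. They vanish in the rows $k\ge d$. In the rows $k<d$ they form a triangular block with diagonal entries $1/(k+\alpha)!$. Moving these columns to the front gives the sign $(-1)^{\alpha d}$, which we absorb in the $\alpha$ Laguerre columns. The rest of $\Delta_n(\omega)$ tends to $\Delta_r(\mu)\prod_l\mu_l^d$. Setting $k=d+i$ gives (\ref{det}).
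\end{proof}

\begin{rk}
The size of a determinant with entries of this kind must grow with $r$. By (\ref{psiint}), $\psi_k(\mu,x)=O(e^{2\sqrt{\mu x}})$ as $x\to\infty$. A determinant of size $s$ whose entries are linear in the $\psi_k(\mu_l,x)$, with coefficients polynomial in $x$, is therefore at most $\exp((2s+o(1))\sqrt{x\max_l\mu_l})$. On the other hand, write $M=U(M^\dagger M)^{1/2}$ with $U^\dagger U=I$. The event $\lambda_1>x$ contains the open ball of radius $\epsilon$ about $X=(\sqrt x+\epsilon)U$, for every $\epsilon>0$. Thus $e^{nx}\Pr(\lambda_1>x)\ge\exp((2-o(1))\sqrt x\sum_l\sqrt{\mu_l})$. For nearly equal $\mu_l$ this forces $s\ge r$.
\end{rk}

\section{The Microscopic Limit for an Arbitrary Mean and Covariance}
We now allow $\beta\in\{1,2\}$ and keep $\alpha$ fixed. Define $t>0$ by
\begin{equation}\label{tdef}
\frac{\alpha}{2t}+\sum_{i=1}^n\frac1{t+\omega_i}=1 .
\end{equation}
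There is a unique solution unless $\alpha=0$ and $\sum_i\omega_i^{-1}\le1$, and we exclude that case. Let $P=t(tI+\Omega)^{-1}$. Its eigenvalues are $p_i=t/(t+\omega_i)\in(0,1]$, and $\tr P=t-\alpha/2$. Put
\begin{equation}\label{Ndef}
N=\frac\alpha2+\tr P^2,\qquad
T=\Big(\Sigma+\frac{M^\dagger M}t\Big)^{-1}=\Sigma^{-1/2}P\Sigma^{-1/2},\qquad \tau=\tr T .
\end{equation}
We call $N$ the effective dimension. It satisfies $n-\mathrm{rank}(M)\le N-\alpha/2\le n$. For $M=0$ we have $t=N=n+\alpha/2$.

For $M=0$ and $\Sigma=I$, the vector $(n\lambda_1,\dots,n\lambda_l)$ converges in law to $(\xi_1,\dots,\xi_l)$, the first points of the hard edge (Bessel) process with parameters $\beta$ and $\alpha$ \cite{RR}. When $\beta=2$ \cite{FH},
\begin{equation}\label{bessel}
\Pr(\xi_1>x)=e^{-x}\det[I_{i-j}(2\sqrt x)]_{i,j=1,\dots,\alpha},
\end{equation}
where $I_j$ is the modified Bessel function.

\begin{thm}\label{limit}
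Consider any sequence of parameters $(n,M,\Sigma)$ along which $N\to\infty$. Let $\tilde\lambda_1\le\tilde\lambda_2\le\cdots$ be the eigenvalues of a central Wishart matrix $\widetilde W$ with the same $m$, $n$, $\beta$ and with covariance $\Sigma+M^\dagger M/t$.
\begin{enumerate}
\item[(a)] For every $l$ and every bounded Lipschitz function $f$ on $\mathbb R^l$,
\[
\E f\Big(\frac1{\tau\lambda_1},\dots,\frac1{\tau\lambda_l}\Big)-\E f\Big(\frac1{\tau\tilde\lambda_1},\dots,\frac1{\tau\tilde\lambda_l}\Big)\to0 .
\]
\item[(b)] If $\beta=2$, then $\sup_{x\ge0}|\Pr(\lambda_1>x)-\mathcal E_\alpha(xT)|\to0$.
\item[(c)] If $\|T\|/\tau\to0$, then $(\tau\lambda_1,\dots,\tau\lambda_l)\Rightarrow(\xi_1,\dots,\xi_l)$ for every $l$. This condition holds whenever $\|\Sigma\|\|\Sigma^{-1}\|$ is bounded, and in particular when $\Sigma=I$.
\end{enumerate}
\end{thm}

By (b), a determinant of size $m-n$ describes the minimum eigenvalue asymptotically, whatever the rank of the mean. The proof needs three lemmas. The first concerns the functions
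\[
\Psi(u)=u^{\alpha/2}e^{-u}\det(uI+\Omega),\qquad \phi(z)=\Psi\big(t(1+z)\big)/\Psi(t),
\]
taken with principal branches. Let $\sigma=\frac\alpha2\delta_1+\sum_i\delta_{p_i}$. By (\ref{tdef}),
\begin{equation}\label{logphi}
\log\phi(z)=\int\big(\log(1+pz)-pz\big)\,\sigma(\mathrm dp),\qquad\int p^2\,\sigma(\mathrm dp)=N.
\end{equation}
Consequently, for $|z|\le1/2$ and with constants $b_3,b_4\in[0,1]$,
\begin{equation}\label{taylor}
\log\phi(z)=N\Big(-\frac{z^2}2+\frac{b_3z^3}3-\frac{b_4z^4}4+O(|z|^5)\Big),
\end{equation}
where the implied constant is absolute.

\begin{lem}\label{phi}
For real $z>-1$ and for $w$ with $\arg w=\pm2\pi/3$,
\[
\phi(z)\le\exp\Big(-\frac{Nz^2}{4(1+|z|)}\Big),\qquad
\frac1{|\phi(w)|}\le\exp\Big(-\frac{N|w|^2}{4(1+|w|)}\Big).
\]
\end{lem}
\begin{proof}
We have $\log(1+pz)-pz=-p^2\int_0^zs(1+ps)^{-1}\dd s$. For real $z$ this is at most $-p^2z^2/(2(1+|z|))$. At the point $w$ its real part is
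\[
\frac{p^2}2\int_0^{|w|}\frac{s(1+ps)}{1-ps+p^2s^2}\dd s\ge\frac{p^2}2\int_0^{|w|}\frac{s\dd s}{1+ps}\ge\frac{p^2|w|^2}{4(1+|w|)}.
\]
Now integrate against $\sigma$.
\end{proof}

Fix an even integer $k$. Let $W_k$ be a $k\times k$ central Wishart matrix with $k+\alpha$ degrees of freedom and identity covariance. Its density is
\[
\varpi(L)\propto(\det L)^{a}e^{-\frac\beta2\tr L}\,1_{L>0},\qquad a=\tfrac\beta2(\alpha+1)-1 .
\]
Let $\Gamma$ be an $n\times k$ standard Gaussian matrix. We take $W$, $W_k$ and $\Gamma$ to be independent. The following lemma is proved in the Appendix.

\begin{lem}\label{local}
Let $N\to\infty$. For an $n\times k$ matrix $Z$ put
\[
L=tI_k-Z^\dagger PZ,\qquad Q=(L+Z^\dagger P^2Z)/N .
\]
Let $\mathbb Q$ be the probability measure whose density with respect to the standard Gaussian law of $Z$ is proportional to $\varpi(L)$.
\begin{enumerate}
\item[(i)] If $A\ge0$ is deterministic, $\tr A=1$ and $\Gamma^\dagger A\Gamma\Rightarrow\mathcal A$, then under $\mathbb Q$ we have $(L,Z^\dagger AZ)\Rightarrow(W_k,\mathcal A)$, with $W_k$ and $\mathcal A$ independent.
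\item[(ii)] Every moment of $\|Q\|$ stays bounded under $\mathbb Q$.
\end{enumerate}
\end{lem}

The central step is to identify the law of a random compression of $W^{-1}$.

\begin{lem}\label{compress}
If $N\to\infty$ and $\Gamma^\dagger T\Gamma/\tau\Rightarrow\mathcal A$, then
\[
\Gamma^\dagger W^{-1}\Gamma/\tau\Rightarrow W_k^{-1/2}\mathcal AW_k^{-1/2},
\]
with $W_k$ and $\mathcal A$ independent.
\end{lem}
\begin{proof}
Let $X_0=X\Sigma^{-1/2}$, $M_0=M\Sigma^{-1/2}$, $W_0=X_0^\dagger X_0$ and $Y=W_0^{-1/2}\Gamma$. The matrices $W^{-1}$ and $W_0^{-1/2}\Sigma^{-1}W_0^{-1/2}$ have the same eigenvalues. Hence $\Gamma^\dagger W^{-1}\Gamma$ has the law of $Y^\dagger\Sigma^{-1}Y$.

\emph{The law of $Y$.} Put $q=\beta k/2$, which is an integer. Conditioning on $W_0$ shows that $Y$ has density proportional to $\E[(\det W_0)^q\exp(-\frac\beta2\|X_0Y\|_F^2)]$. With $C=I+YY^\dagger$,
\[
\|X_0-M_0\|_F^2+\|X_0Y\|_F^2=\|X_0C^{1/2}-M_0C^{-1/2}\|_F^2+\tr\Omega(I-C^{-1}).
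\]
Taking $X_0C^{1/2}$ as the integration variable, we find that the density is proportional to
\begin{equation}\label{Yden}
(\det C)^{-\beta(m+k)/2}\,e^{-\frac\beta2\tr\Omega(I-C^{-1})}\,D(C^{-1/2}\Omega C^{-1/2}),
\end{equation}
with $D$ as in Lemma \ref{dual}.

Set $S=(I_k+Y^\dagger Y)^{-1}$ and $V=YS^{1/2}$. Then $S=I_k-V^\dagger V$, $C^{-1}=I-VV^\dagger$ and $\det C=1/\det S$. In polar coordinates, $\mathrm dY$ is proportional to $(\det R)^{\beta(n-k+1)/2-1}\dd R\dd U$, where $R=Y^\dagger Y$ and $U$ is the polar factor, which $Y$ shares with $V$. The map $S\mapsto R=S^{-1}-I_k$ has Jacobian $(\det S)^{-\beta(k-1)-2}$. It follows that
\[
\mathrm dY=(\det S)^{-\beta(n+k-1)/2-1}\dd V .
\]
So $V$ has density proportional to
\[
(\det S)^a\,e^{-\frac\beta2\tr V^\dagger\Omega V}\,D(C^{-1/2}\Omega C^{-1/2})\,1_{S>0}.
\]
Writing $P_u=u(uI+\Omega)^{-1}$, we also have
\[
\det(uI+C^{-1/2}\Omega C^{-1/2})=\det(uI+\Omega-\Omega VV^\dagger)=\det(uI+\Omega)\det(S+V^\dagger P_uV).
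\]

Finally put $Z=(tI+\Omega)^{1/2}V$. Then $tS=L$, and $\tr L+t\tr V^\dagger V=tk$ is constant. By Lemma \ref{dual}, the law of $Z$ is therefore exactly proportional to $\mathcal D(Z)\,\mathbb Q(\mathrm dZ)$, where
\begin{equation}\label{tilt}
\mathcal D(Z)=\int\prod_{j=1}^q\det\Big(\frac{L+Z^\dagger PP_{u_j}Z}N\Big)\,\nu(\mathrm du)
\end{equation}
and $\nu$ is the probability measure on $(0,\infty)^q$ with density proportional to $|\Delta_q(u)|^{4/\beta}\prod_ju_j^{\alpha/2}\Psi(u_j)$. Moreover $Y=P^{1/2}ZL^{-1/2}$, so
\begin{equation}\label{YZ}
Y^\dagger\Sigma^{-1}Y/\tau=L^{-1/2}(Z^\dagger AZ)L^{-1/2},\qquad A=P^{1/2}\Sigma^{-1}P^{1/2}/\tau .
\end{equation}
The matrix $A$ has the same eigenvalues as $T/\tau$.

\emph{Removal of the weight $\mathcal D$.} The eigenvalues of $P_uP^{-1}$ lie between $1$ and $u/t$. On $\{L>0\}$ this gives
\begin{equation}\label{sandwich}
\int\prod_j\min(1,u_j/t)^k\dd\nu\le\frac{\mathcal D(Z)}{(\det Q)^q}\le\int\prod_j\max(1,u_j/t)^k\dd\nu .
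\end{equation}
Under $\nu$, the variables $\zeta_j=\sqrt N(u_j/t-1)$ have density proportional to
\[
|\Delta_q(\zeta)|^{4/\beta}\prod_j(1+\zeta_j/\sqrt N)^{\alpha/2}\,\phi(\zeta_j/\sqrt N).
\]
By (\ref{taylor}), $\phi(\zeta/\sqrt N)\to e^{-\zeta^2/2}$. By Lemma \ref{phi}, it is at most $e^{-\zeta^2/(4+4|\zeta|)}$. Dominated convergence shows that both bounds in (\ref{sandwich}) tend to $1$.

Next apply Lemma \ref{local}(i) to the matrix $P^2/\tr P^2$. Its norm tends to $0$, so the corresponding limit $\mathcal A$ is $I_k$. Thus $Q\to I_k$ in $\mathbb Q$-probability. By Lemma \ref{local}(ii), $(\det Q)^q\to1$ in $L^1(\mathbb Q)$, and hence $\mathcal D\to1$ in $L^1(\mathbb Q)$. So the total variation distance between the law of $Z$ and $\mathbb Q$ tends to $0$. The result follows from (\ref{YZ}) and Lemma \ref{local}(i).
\end{proof}

\noindent{\bf Proof of Theorem \ref{limit}:}
The matrices $\Gamma^\dagger T\Gamma/\tau$ are non-negative with mean $I_k$, so they are tight. Since every subsequence may be refined, we may assume that they converge in law for each even $k$. The matrix $\widetilde W$ has the same $T$ and $\tau$ as $W$, and its effective dimension is $n+\alpha/2\ge N$. Put $H=W^{-1}/\tau$ and $\widetilde H=\widetilde W^{-1}/\tau$. By Lemma \ref{compress}, $\Gamma^\dagger H\Gamma$ and $\Gamma^\dagger\widetilde H\Gamma$ have the same limit law for each even $k$.

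Let $\gamma$ be a column of $\Gamma$. Given $H$, the form $\gamma^\dagger H\gamma$ has mean $\tr H$ and second moment $(\tr H)^2+\frac2\beta\tr H^2\le3(\tr H)^2$. By the Paley--Zygmund inequality it is at least $\frac12\tr H$ with probability at least $1/12$. Since $\gamma^\dagger H\gamma$ is tight, so is $\tr H$.

The non-zero eigenvalues of $\Gamma^\dagger H\Gamma/k$ are those of $H^{1/2}\Gamma\Gamma^\dagger H^{1/2}/k$, and
\[
\E\Big[\big\|H^{1/2}\Gamma\Gamma^\dagger H^{1/2}/k-H\big\|_F^2\,\Big|\,H\Big]\le\frac{2(\tr H)^2}k .
\]
By Weyl's inequality, the $l$ largest eigenvalues of $\Gamma^\dagger H\Gamma/k$ differ from those of $H$ by $O(k^{-1/2})$ in probability, uniformly along the sequence. The same holds for $\widetilde H$. Letting first $N\to\infty$ and then $k\to\infty$ proves (a).

For (b), Lemma \ref{central} gives $\Pr(\tau\tilde\lambda_1>x)=\mathcal E_\alpha(xT/\tau)$. Since $0\le e_j(T/\tau)\le1/j!$, this is $e^{-x}$ times a power series whose coefficients are dominated by those of a fixed entire function of growth $e^{O(\sqrt x)}$. So the variables $\tau\tilde\lambda_1$ are tight and have uniformly bounded densities. Every subsequential limit is a continuous law on $(0,\infty)$, and by (a) it is also the limit of $\tau\lambda_1$. Weak convergence to a continuous c.d.f.\ is uniform, which proves (b).

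If $\|T\|/\tau\to0$, then $\mathcal A=I_k$. The limits in Lemma \ref{compress} are then the same as for $M=0$ and $\Sigma=I$, where $\tau=n$. The proof of (a), with that matrix in place of $\widetilde W$, gives (c). The last assertion holds because $\|T\|/\tau\le\|\Sigma\|\|\Sigma^{-1}\|/\tr P$ and $\tr P\ge N-\alpha/2$.
\hfill$\square$\medskip

Theorem \ref{limit} also determines the limit law of the squared Demmel condition number $\tr(W)/\lambda_1$, which is studied in \cite{Dh} for a rank-$1$ mean.

\begin{cor}
If $N\to\infty$ and $\|T\|/\tau\to0$, then
\[
\frac1{\tau\,(m\tr\Sigma+\|M\|_F^2)}\cdot\frac{\tr W}{\lambda_1}\Rightarrow\frac1{\xi_1}.
\]
\end{cor}
\begin{proof}
We have $\E\tr W=m\tr\Sigma+\|M\|_F^2$, and
\[
\mathrm{Var}(\tr W)=\tfrac2\beta\big(m\tr\Sigma^2+2\tr\Sigma M^\dagger M\big)\le4\|\Sigma\|\,\E\tr W\le\tfrac4m(\E\tr W)^2.
\]
Now use Theorem \ref{limit}(c).
\end{proof}

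\begin{rk}
The hypothesis $N\to\infty$ holds whenever $n-\mathrm{rank}(M)\to\infty$, however large the non-zero singular values of $M$ are. It also covers means of full rank. For the shifted Ginibre matrix ($\alpha=0$, $\Sigma=I$, $M=z\sqrt n\,I$, $|z|<1$) we find
\[
t=n(1-|z|^2),\qquad N=n(1-|z|^2)^2 .
\]
Thus $N$ is bounded precisely in the critical window $1-|z|^2=O(n^{-1/2})$. In that window the complex ensemble is known to have a different limiting kernel \cite{KMW,FL}. So the hypothesis cannot be dropped, and it is sharp for this family.
\end{rk}

\section{The Rate of Convergence for Complex Uncorrelated Matrices}
With the scale $t$ of (\ref{tdef}), the error of the Bessel approximation has no term of order $1/N$.

\begin{thm}\label{rate}
Let $\beta=2$ and $\Sigma=I$. There is a constant $C_\alpha$, depending only on $\alpha$, such that for every $n$ and every $M$ for which (\ref{tdef}) has a solution,
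\[
\sup_{x\ge0}\Big|\Pr(t\lambda_1>x)-e^{-x}\det[I_{i-j}(2\sqrt x)]_{i,j=1,\dots,\alpha}\Big|\le\frac{C_\alpha}{N^2}.
\]
\end{thm}
\begin{proof}
All constants below depend only on $\alpha$. We may assume that $N$ is large and, by continuity, that the $\omega_j$ are distinct and positive. Suppose first that $x\le N^{1/4}$.

\emph{The kernel.} We recall the derivation of the correlation kernel of (\ref{biorth}); see \cite{DF,FL}. The standard formulas \cite[Chapter V]{Szego}
\[
k!\,L_k^{(\alpha)}(y)=e^y\int_0^\infty u^{k+\alpha}e^{-u}g(-uy)\dd u,\qquad
\int_0^\infty k!\,L_k^{(\alpha)}(y)\rho_j(y)\dd y=(-\omega_j)^k
\]
show that, for any polynomial $p$, the function $\hat p(y)=e^y\int_0^\infty u^\alpha e^{-u}g(-uy)p(-u)\dd u$ is a polynomial of the same degree with $\int\hat p\rho_j=p(\omega_j)$. The kernel is therefore $\sum_j\hat\ell_j(y)\rho_j(y')$, where the $\ell_j$ are the Lagrange basis polynomials for the nodes $\omega_j$. Conjugating by $y^{\alpha/2}e^{-y}$ and writing the sum as a sum of residues, we obtain the equivalent kernel
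\[
\frac1{2\pi\I}\int_0^\infty\mathrm du\oint\mathrm dv\,\frac{\Psi(u)}{\Psi(v)}\,\frac{J_\alpha(2\sqrt{uy})J_\alpha(2\sqrt{vy'})}{u-v}.
\]
The integrand is meromorphic in $v$, and the contour encloses the points $-\omega_j$ but not $u$.

Rescale the eigenvalues by $t$ and put $u=t(1+z)$, $v=t(1+w)$. Deform the $w$-contour into the wedge $\mathcal C$ which runs from $\infty e^{-2\pi\I/3}$ through $0$ to $\infty e^{2\pi\I/3}$. This is allowed by the exponential decay of $e^v$, and it crosses the pole $w=z$ exactly when $z<0$. Write $h_z(y)=J_\alpha(2\sqrt{(1+z)y})$, and let $f\otimes f'$ be the operator on $L^2(0,x)$ with kernel $f(y)f'(y')$. Then $\Pr(t\lambda_1>x)=\det(I-K-R)$, where
\[
K=\int_{-1}^0h_z\otimes h_z\dd z,\qquad
R=\frac1{2\pi\I}\int_{-1}^\infty\mathrm dz\int_{\mathcal C}\mathrm dw\,\frac{\phi(z)}{\phi(w)}\,\frac{h_z\otimes h_w}{z-w}.
\]
Here $K$ is the Bessel operator, and $\det(I-K)$ equals (\ref{bessel}) \cite{FH,PJF}.

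\emph{Expansion of $R$.} We have $|J_\alpha(s)|\le e^{|\mathrm{Im}\,s|}$ and $|\mathrm{Im}\sqrt{1+w}|\le|\sqrt{1+w}-1|\le|w|$. So on $(0,x)$ we have $|h_w|\le e^{2\sqrt x|w|}$ for complex $w$, and $|h_z|\le1$ for real $z>-1$. On the contours, $|z-w|\ge\frac{\sqrt3}2\max(|z|,|w|)$. By Lemma \ref{phi}, the region $\max(|z|,|w|)>N^{-3/8}$ therefore contributes $O(xe^{-cN^{1/4}})$ to $\|R\|_1$.

In the remaining region put $z=\zeta/\sqrt N$ and $w=\eta/\sqrt N$, so that $|\zeta|,|\eta|\le N^{1/8}$. Cauchy's estimate on the disc $|z|\le\frac12(1+x)^{-1/2}$ gives $\partial_z^jh_z=O((1+x)^{j/2})$ for $j\le3$ and $|z|\le N^{-3/8}$, uniformly on $(0,x)$. Write $h=h_0$ and $\dot h=\partial_zh_z|_{z=0}$. Together with (\ref{taylor}), these bounds give
\[
\frac{\phi(z)}{\phi(w)}\,h_z\otimes h_w=e^{(\eta^2-\zeta^2)/2}\Big(F_0+\frac{F_1}{\sqrt N}+\frac{F_2}N
+O\Big(\frac{(1+x)^{5/2}(1+|\zeta|+|\eta|)^9}{N^{3/2}}\Big)\Big)
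\]
in trace norm. Here $F_0$ and $F_2$ are operator-valued polynomials which are even under $(\zeta,\eta)\to(-\zeta,-\eta)$, and
\[
F_1=\tfrac13b_3(\zeta^3-\eta^3)\,h\otimes h+\zeta\,\dot h\otimes h+\eta\,h\otimes\dot h .
\]

On $\mathcal C$ we have $|e^{\eta^2/2}|=e^{-|\eta|^2/4}$. We may thus extend the integrals of the polynomial terms to $\mathbb R\times\mathcal C$ with a negligible error, and then rotate $\mathcal C$ to the line $\eta=\I s$. The term $F_j$ then contributes
\[
N^{-(j+1)/2}\,\E\big[F_j(\zeta,\I s)/(\zeta-\I s)\big],
\]
where $\zeta$ and $s$ are independent standard normal variables. This vanishes for $j=0,2$ by parity. For $j=1$ we use
\[
\E\frac{\zeta}{\zeta-\I s}=\frac12,\qquad\E\frac{\I s}{\zeta-\I s}=-\frac12,\qquad\E[\zeta^2+\I\zeta s-s^2]=0 .
\]
Therefore
\begin{equation}\label{Rexp}
R=\frac{\dot h\otimes h-h\otimes\dot h}{2N}+R_2,\qquad
\|R_2\|_1\le\frac{C(1+x)^{5/2}}{N^2},\qquad\|R\|_1\le\frac{C(1+x)^{3/2}}N\le1 .
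\end{equation}

\emph{The determinant.} The Hankel transform is unitary, so $0\le K\le I$. Take a real orthonormal eigenbasis of $K$, with eigenvalues $\kappa_j$, and expand in the principal minors of $R$:
\[
\det(I-K-R)=\sum_S(-1)^{|S|}\det(R_S)\prod_{j\notin S}(1-\kappa_j).
\]
The product is at most $e^{|S|-\tr K}$, and $\sum_{|S|=l}|\det R_S|\le\|R\|_1^l/l!$. The leading term in (\ref{Rexp}) is real and antisymmetric, so its diagonal entries vanish. The terms with $|S|=1$ thus involve only $R_2$. Hence
\[
|\det(I-K-R)-\det(I-K)|\le Ce^{-\tr K}\big(\|R_2\|_1+\|R\|_1^2\big)\le\frac{C(1+x)^3e^{-\tr K}}{N^2}.
\]
The large argument asymptotics of $J_\alpha$ give $\tr K\sim\frac2\pi\sqrt x$ as $x\to\infty$. This proves the bound for $x\le N^{1/4}$.

For larger $x$, both probabilities are at most their values at $x=N^{1/4}$. These values are $O(N^{-2})$, by the bound just proved and the inequality $\det(I-K)\le e^{-\tr K}$.
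\end{proof}

\begin{rk}
The exponent $2$ is attained. Take $\alpha=1$ and $M=0$, so that $t=N=n+\frac12$. By Lemma \ref{central}, $\Pr(t\lambda_1>x)=e^{-x}y(x)$ with $y(x)=e^{x/(2t)}L_n^{(0)}(-x/t)$. Laguerre's equation becomes $xy''+y'=(1+x/(4t^2))y$, so the Taylor coefficients of $y$ satisfy $j^2y_j=y_{j-1}+y_{j-2}/(4t^2)$. It follows that $y(x)\ge I_0(2\sqrt x)+x^2/(16N^2)$. The distance in Theorem \ref{rate} is therefore at least $1/(16eN^2)$.
\end{rk}

\section*{Appendix}
Here we prove Lemma \ref{local}. Let $d$ be the real dimension of the space of self-adjoint $k\times k$ matrices. Let $Z$ be standard Gaussian. For self-adjoint $\theta$ and $\eta$ put
\[
\Xi=\frac{Z^\dagger PZ-(\tr P)I_k}{\sqrt N},\qquad
\varphi(\theta,\eta)=\E\exp\big(\I\tr\theta\Xi+\I\tr\eta Z^\dagger AZ\big).
\]
Since $\tr P=t-\alpha/2$, we have $L=\frac\alpha2I_k-\sqrt N\,\Xi$.

A self-adjoint operator $\mathcal X$ on the space of $n\times k$ matrices satisfies
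\[
\E e^{\I\langle Z,\mathcal XZ\rangle}=\det\big(I-\tfrac{2\I}\beta\mathcal X\big)^{-\beta/2}.
\]
We apply this to $\mathcal X:Z\mapsto PZ\theta/\sqrt N$, whose eigenvalues are $p_i\theta_l/\sqrt N$, where the $\theta_l$ are the eigenvalues of $\theta$. Since $p_i\le1$ and $\tr P^2/N\to1$, we get $\varphi(\theta,0)\to\exp(-\|\theta\|_F^2/\beta)$. The inequality $1+p^2s\ge(1+s)^{p^2}$, valid for $0\le p\le1$ and $s\ge0$, gives for large $N$
\begin{equation}\label{cf}
|\varphi(\theta,0)|\le\prod_i\Big(1+\frac{p_i^2\|\theta\|_F^2}N\Big)^{-1/4}
\le\Big(1+\frac{\|\theta\|_F^2}N\Big)^{-N/8}\le\Big(1+\frac{\|\theta\|_F^2}{8d}\Big)^{-d}.
\end{equation}
The last function is integrable.

The operator $\mathcal Y:Z\mapsto AZ\eta$ has trace norm $\|\eta\|_1$, and
\[
\frac{\mathrm d}{\mathrm ds}\log\varphi(\theta,s\eta)=\I\tr\Big[\Big(I-\frac{2\I}\beta(\mathcal X+s\mathcal Y)\Big)^{-1}\mathcal Y\Big].
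\]
The inverse has norm at most $1$. It changes by at most $2\|\mathcal X\|\le2\|\theta\|/\sqrt N$ when $\mathcal X$ is replaced by $0$. Integrating over $0\le s\le1$ yields
\[
|\varphi(\theta,\eta)|\le e^{\|\eta\|_1}|\varphi(\theta,0)|,\qquad
\varphi(\theta,\eta)=\varphi(\theta,0)\,\varphi(0,\eta)\,e^{O(\|\theta\|\|\eta\|_1/\sqrt N)} .
\]

Fix $\eta$. By (\ref{cf}), dominated convergence and Fourier inversion, the complex measure $\E[e^{\I\tr\eta Z^\dagger AZ};\,\Xi\in\cdot\,]$ has a density $f_\eta$ which converges uniformly to $\E[e^{\I\tr\eta\mathcal A}]\,\chi$. Here $\chi$ is a non-degenerate centered Gaussian density. For bounded $F$ it follows that
\begin{align*}
N^{d/2}\,\E\big[\varpi(L)F(L)e^{\I\tr\eta Z^\dagger AZ}\big]
&=\int\varpi(L)F(L)\,f_\eta\Big(\frac{\frac\alpha2I_k-L}{\sqrt N}\Big)\dd L\\
&\to\chi(0)\,\E F(W_k)\,\E e^{\I\tr\eta\mathcal A}.
\end{align*}
In particular $N^{d/2}\E\varpi(L)\to\chi(0)>0$. Dividing the two limits proves (i).

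Since $f_0$ is uniformly bounded, the density of $L$ under $\mathbb Q$ is at most $C\varpi$. So the moments of $L$ are bounded. To control the other term of $Q$, take $P$ diagonal and multiply the Gaussian law by $\exp(\tr Z^\dagger P^2Z/N)$. For $N\ge4$ the result is a constant, at most $e^{2k}$, times a Gaussian law with independent entries, in which the $i$th row has variance $(1-2p_i^2/(\beta N))^{-1}\ge1$. Larger variances only decrease $|\varphi(\theta,0)|$. Hence (\ref{cf}) still holds, and $\Xi$ still has a uniformly bounded density. Therefore
\[
N^{d/2}\,\E\big[\varpi(L)\exp(\tr Z^\dagger P^2Z/N)\big]\le C .
\]
Thus $\tr Z^\dagger P^2Z/N$ has a bounded exponential moment under $\mathbb Q$, which proves (ii).

\begin{thebibliography}{99}

\bibitem{BP} G. Ben Arous and S. P\'ech\'e, \emph{Universality of local eigenvalue statistics for some sample covariance matrices}, Comm. Pure Appl. Math., 58 (2005), pp. 1316--1357.

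\bibitem{CL} Z. Che and P. Lopatto, \emph{Universality of the least singular value for sparse random matrices}, Electron. J. Probab., 24 (2019).

\bibitem{CES} G. Cipolloni, L. Erd\H{o}s, and D. Schr\"oder, \emph{Optimal lower bound on the least singular value of the shifted Ginibre ensemble}, Probab. Math. Phys., 1 (2020), pp. 101--146.

\bibitem{DF} P. Desrosiers and P. J. Forrester, \emph{A note on biorthogonal ensembles}, J. Approx. Theory, 152 (2008), pp. 167--187.

\bibitem{Dh} P. Dharmawansa, \emph{Three problems related to the eigenvalues of complex non-central Wishart matrices with a rank-1 mean}, arXiv:1306.6566, 2013. See also J. Multivariate Anal., 149 (2016), pp. 30--53.

\bibitem{DM} P. Dharmawansa and M. R. McKay, \emph{Extreme eigenvalue distributions of some complex correlated non-central Wishart and gamma-Wishart random matrices}, J. Multivariate Anal., 102 (2011), pp. 847--868.

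\bibitem{EGP} A. Edelman, A. Guionnet, and S. P\'ech\'e, \emph{Beyond universality in random matrix theory}, Ann. Appl. Probab., 26 (2016), pp. 1659--1697.

\bibitem{PJF} P. J. Forrester, \emph{Log-Gases and Random Matrices}, Princeton University Press, 2010.

\bibitem{FH} P. J. Forrester and T. D. Hughes, \emph{Complex Wishart matrices and conductance in mesoscopic systems: Exact results}, J. Math. Phys., 35 (1994), pp. 6736--6747.

\bibitem{FL} P. J. Forrester and D.-Z. Liu, \emph{Singular values for products of complex Ginibre matrices with a source: hard edge limit and phase transition}, Comm. Math. Phys., 344 (2016), pp. 333--368.

\bibitem{FT} P. J. Forrester and A. K. Trinh, \emph{Finite size corrections at the hard edge for the Laguerre $\beta$ ensemble}, arXiv:1903.08823, 2019.

\bibitem{Gessel} I. M. Gessel, \emph{Symmetric functions and P-recursiveness}, J. Combin. Theory Ser. A, 53 (1990), pp. 257--285.

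\bibitem{HHN} W. Hachem, A. Hardy, and J. Najim, \emph{Large complex correlated Wishart matrices: The Pearcey kernel and expansion at the hard edge}, arXiv:1507.06013, 2015.

\bibitem{Hag} C. E. H\"aggblom, \emph{Ultra-hard-edge universality under deterministic preconditioning}, arXiv:2610.31143, 2026.

\bibitem{Herz} C. S. Herz, \emph{Bessel functions of matrix argument}, Ann. Math., 61 (1955), pp. 474--523.

\bibitem{HSW} X. Hu, Z. Song, and X. Wu, \emph{Least singular values of Gaussian matrices with deterministic shifts}, arXiv:2610.27008, 2026.

\bibitem{James} A. T. James, \emph{Distributions of matrix variates and latent roots derived from normal samples}, Ann. Math. Statist., 35 (1964), pp. 475--501.

\bibitem{Kaneko} J. Kaneko, \emph{Selberg integrals and hypergeometric functions associated with Jack polynomials}, SIAM J. Math. Anal., 24 (1993), pp. 1086--1110.

\bibitem{KMW} A. B. J. Kuijlaars, A. Mart\'inez-Finkelshtein, and F. Wielonsky, \emph{Non-intersecting squared Bessel paths and multiple orthogonal polynomials for modified Bessel weights}, Comm. Math. Phys., 286 (2009), pp. 217--275; \emph{Non-intersecting squared Bessel paths: critical time and double scaling limit}, ibid., 308 (2011), pp. 227--279.

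\bibitem{MO} A. Maltsev and M. Osman, \emph{Bulk universality for complex non-Hermitian matrices with independent and identically distributed entries}, arXiv:2310.11429, 2023.

\bibitem{Muirhead} R. J. Muirhead, \emph{Aspects of Multivariate Statistical Theory}, Wiley, 1982.

\bibitem{PS} A. Perret and G. Schehr, \emph{Finite $N$ corrections to the limiting distribution of the smallest eigenvalue of Wishart complex matrices}, arXiv:1506.02387, 2015.

\bibitem{RR} J. A. Ram\'irez and B. Rider, \emph{Diffusion at the random matrix hard edge}, Comm. Math. Phys., 288 (2009), pp. 887--906.

\bibitem{RVA} T. Ratnarajah, R. Vaillancourt, and M. Alvo, \emph{Eigenvalues and condition numbers of complex random matrices}, SIAM J. Matrix Anal. Appl., 26 (2005), pp. 441--456.

\bibitem{SST} A. Sankar, D. A. Spielman, and S.-H. Teng, \emph{Smoothed analysis of the condition numbers and growth factors of matrices}, SIAM J. Matrix Anal. Appl., 28 (2006), pp. 446--476.

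\bibitem{SS} M. Shcherbina and T. Shcherbina, \emph{The least singular value of the general deformed Ginibre ensemble}, J. Stat. Phys., 189 (2022), article 30.

\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.

\bibitem{TV} T. Tao and V. Vu, \emph{Random matrices: The distribution of the smallest singular values}, Geom. Funct. Anal., 20 (2010), pp. 260--297.

\bibitem{WG} T. Wirtz and T. Guhr, \emph{Distribution of the smallest eigenvalue in complex and real correlated Wishart ensembles}, arXiv:1310.2467, 2013.

\end{thebibliography}
\end{document}
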